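\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nctimes}{\times^{\mathrm{nc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\title[A short proof of the full corner theorem]{A short proof of the full corner theorem for semicrossed products by lattice ordered abelian semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Humeniuk showed that the C*-envelope of the Nica-covariant semicrossed product of a C*-algebra by a lattice ordered abelian semigroup is a full corner of a crossed product, and he computed the Shilov ideal. We give a short, self-contained proof of both results. One explicit Poisson kernel, indexed by a finite sublattice of the group, replaces the chain of dilation and faithfulness theorems on which the original argument depends. The Shilov ideal is read off from a family of annihilators. The proof handles unital and nonunital systems together, and it describes the ideal in every minimal Nica-covariant automorphic dilation.
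\end{abstract}

\subjclass[2020]{47L55, 47L65, 47A20}
\keywords{semicrossed product, C*-envelope, Shilov ideal, Nica-covariant, lattice ordered group, Poisson kernel}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Preliminaries}

When a semigroup $P$ acts on a C*-algebra $A$ by endomorphisms, the action can be recorded in a non-selfadjoint operator algebra called a semicrossed product. Davidson, Fuller, and Kakariadis \cite{DFK} asked when the C*-envelope of such an algebra comes from an action of a group. If $P$ is the positive cone of a lattice ordered abelian group $G$, and $A\nctimes_\alpha P$ is the Nica-covariant semicrossed product, the expected answer is that
\begin{equation}\label{eq:corner}
C_e^\ast(A\nctimes_\alpha P)\cong p_A(B\rtimes G)p_A
\end{equation}
is a full corner, for a suitable $G$-C*-algebra $B$ containing $A$. This is due to Kakariadis and Katsoulis \cite{Kak,KK} for $P=\Z_+$, to Davidson, Fuller, and Kakariadis \cite[Theorem 4.3.7]{DFK} for $P=\Z_+^n$, and to Humeniuk \cite{Hum} in general.

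Humeniuk's result is more precise than \eqref{eq:corner}. For a unital system, each minimal Nica-covariant automorphic dilation $B$ of $A$ has a unique maximal invariant ideal $I$ meeting $A$ trivially, and $p_A(I\rtimes G)p_A$ is the Shilov ideal of the C*-cover $p_A(B\rtimes G)p_A$ \cite[Theorem 3.14]{Hum}. He reaches nonunital systems by a unitization argument \cite[Corollary 3.18]{Hum}, and he finds $I$ explicitly for one particular $B$, the product dilation \cite[Theorem 4.2]{Hum}.

That proof is long in two places. The first is the fact that the corner contains $A\nctimes_\alpha P$ completely isometrically, which rests on four earlier results:
\begin{itemize}
\item contractive Nica-covariant representations are regular, by Li \cite{Li16};
\item they therefore have isometric Nica-covariant co-extensions \cite[Theorem 2.5.10]{DFK};
\item the same is true of covariant pairs \cite[Proposition 4.2.1]{DFK};
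\item the Fock representation is completely isometric \cite[Theorem 4.2.9]{DFK}.
\end{itemize}
The second is the computation of $I$, which takes up \cite[Section 4]{Hum} and involves several inductions over finite subsets of $G$.

C*-envelopes have also been identified for tensor algebras of product systems, by Dor-On and Katsoulis \cite{DK} over abelian lattice orders, and later by Dor-On, Kakariadis, Katsoulis, Laca, and Li \cite{DKKLL} and Sehnem \cite{Seh22} over more general semigroups. These theorems concern algebras generated by isometric representations. To recover Humeniuk's theorem from them, one still has to deal with contractive pairs and to construct the crossed product.

\subsection{Main Results}

We prove all three of Humeniuk's statements at once (Theorem \ref{thm:main} and Corollary \ref{cor:product}). None of the results above is used. Apart from the existence of the C*-envelope, we need only the textbook facts listed in Section \ref{sec:background}. Each of the two long steps is replaced by one observation.

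First, in a finite sublattice of $G$, two different immediate successors of an element $g$ must have meet $g$. So the defect operator at $g$ of a Nica-covariant representation is a product of commuting positive operators, and its positivity needs no argument. From these defect operators we write down a Poisson kernel which compares any contractive Nica-covariant pair directly with the Fock representation. No representation has to be dilated.

Second, for finite $F\subseteq G$, the translates of $A$ indexed by $F$ multiply certain ideals of the translates of $A$ into themselves. Thus an element of the C*-algebra they generate, if it lies in an invariant ideal missing $A$, annihilates all of those ideals. This identifies $I$ in an arbitrary dilation, before the C*-envelope is mentioned and without induction.

Several ingredients are borrowed. The notion of dilation, the embedding into the corner, and the concluding use of the gauge action are taken from \cite{Hum}. The product dilation is due to Zahmatkesh \cite{Zah} and Humeniuk. The ideals $K_F$, and the idea of multiplying by them to land in $A$, are also in \cite{Hum}, where they are traced to \cite{DFK} and to Sehnem \cite{Seh19}. Lemma \ref{lem:ideal} is a streamlined form of arguments in \cite[Section 4]{Hum} and \cite[Section 3]{Seh19}. Alternating sums like those in Lemma \ref{lem:defect} go back to Brehmer \cite{Bre}, and were used for general semigroups by Li \cite{Li19}. Popescu \cite{Pop} derived von Neumann inequalities from Poisson kernels, and F{\o}lner averaging is a standard device for crossed products \cite[Chapter 4]{BO}. We have not seen finite sublattices used to build such a kernel.

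\subsection{Structure of This Paper}

Section \ref{sec:background} fixes definitions and states the facts that we quote. Section \ref{sec:vN} constructs the Poisson kernel. A reader who grants the complete isometry of the Fock representation, as \cite{Hum} does, needs only the statement of Proposition \ref{prop:vN} from it. Section \ref{sec:main} builds the C*-cover, finds $I$, and proves the theorem.

\section{Background}\label{sec:background}

Throughout, $(G,P)$ is a \textbf{lattice ordered abelian group}: $G$ is a discrete abelian group, $P$ is a subsemigroup with $P\cap(-P)=\{0\}$, and $G$ is a lattice in the order given by $g\le h\iff h-g\in P$. This lattice is distributive, and $g+h=g\vee h+g\wedge h$ \cite[Chapter XIII]{Bir}. By distributivity, the sublattice generated by a finite set $S$ consists of joins of meets of elements of $S$, so it is finite. Since $G$ is abelian, it has a \textbf{F{\o}lner net}, that is, a net of finite nonempty sets $S\subseteq G$ along which $|S\cap(S+g)|/|S|\to1$ for each $g\in G$.

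A \textbf{C*-dynamical system} $(A,\alpha,P)$ is an action of $P$ on a C*-algebra $A$ by $\ast$-endomorphisms, with $\alpha_0=\mathrm{id}$. It is \textbf{unital} if $A$ and all the $\alpha_p$ are. We do not assume this. A \textbf{Nica-covariant pair} $(\pi,T)$ consists of a $\ast$-homomorphism $\pi:A\to B(H)$ and a representation $T$ of $P$ by contractions on $H$, with $T_0=1$, such that
\[
\pi(a)T_p=T_p\pi(\alpha_p(a)),\qquad\text{and}\qquad T_p^\ast T_q=T_qT_p^\ast\ \text{ when }p\wedge q=0.
\]
Let $\mathcal A_0$ be the algebra of finite sums $\sum_{p\in P}v_pa_p$, where $a_p\in A$, with product $(v_pa)(v_qb)=v_{p+q}\alpha_q(a)b$. Each Nica-covariant pair gives a homomorphism $\pi\times T:v_pa\mapsto T_p\pi(a)$. The \textbf{semicrossed product} $A\nctimes_\alpha P$ is the completion of $\mathcal A_0$ for the matrix norms
\[
\|x\|=\sup_{(\pi,T)}\|(\pi\times T)^{(n)}(x)\|,\qquad x\in M_n(\mathcal A_0).
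\]

Ideals are closed and two-sided, and $N^\perp$ denotes the annihilator of an ideal $N$. If a C*-algebra is the closure of a directed union of C*-subalgebras $B_\lambda$, then each of its ideals $R$ is the closure of $\bigcup_\lambda(R\cap B_\lambda)$.

Suppose an operator algebra $\mathcal A$ generates a C*-algebra $D$. An ideal $J\triangleleft D$ is a \textbf{boundary ideal} if $D\to D/J$ is completely isometric on $\mathcal A$. There is a largest boundary ideal, the \textbf{Shilov ideal}, and the quotient by it is the C*-envelope $C_e^\ast(\mathcal A)$. This is Hamana's theorem \cite{Ham}; see \cite[Section 4.3]{BLM} for the version without a unit.

For an action $\beta$ of $G$ on a C*-algebra $B$, we follow \cite{Hum} and take the full crossed product $B\rtimes G$ to be densely spanned by elements $u_gb$, where the $u_g$ are unitary multipliers with $u_g^\ast bu_g=\beta_g(b)$. We use three standard facts \cite{BO,Wil}.
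\begin{itemize}
\item If $B\subseteq B(K)$, then $u_gb(\xi\otimes\delta_h)=\beta_h(b)\xi\otimes\delta_{g+h}$ defines a representation of $B\rtimes G$ on $K\otimes\ell^2(G)$, the regular representation.
\item If $I\triangleleft B$ is invariant, the natural surjection $B\rtimes G\to(B/I)\rtimes G$ has kernel $I\rtimes G$.
\item Averaging the gauge action $\gamma_\chi(u_gb)=\chi(g)u_gb$ over $\chi\in\widehat G$ gives a faithful conditional expectation $E:B\rtimes G\to B$.
\end{itemize}

\begin{defn}[{\cite[Definition 3.1]{Hum}}]\label{def:dilation}
A \textbf{minimal Nica-covariant automorphic dilation} of $(A,\alpha,P)$, or just a \textbf{dilation}, is an action $\beta$ of $G$ on a C*-algebra $B$, together with a $\ast$-monomorphism $\iota:A\to B$, such that the maps $\iota_g:=\beta_{-g}\circ\iota$ satisfy
\begin{equation}\label{eq:mult}
\iota_g(a)\,\iota_h(b)=\iota_{g\vee h}\big(\alpha_{g\vee h-g}(a)\,\alpha_{g\vee h-h}(b)\big)
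\qquad(g,h\in G,\ a,b\in A),
\end{equation}
and the subalgebras $\iota_g(A)$ generate $B$. By \eqref{eq:mult}, they then span a dense subspace. An ideal $R\triangleleft B$ is an \textbf{$A$-boundary ideal} if $R\cap\iota(A)=\{0\}$.
\end{defn}

Equation \eqref{eq:mult} is condition (3) of \cite[Definition 3.1]{Hum} with $g$ and $h$ negated, and condition (2) there is a special case of it. The quotient of a dilation by an invariant $A$-boundary ideal is clearly a dilation.

\begin{eg}\label{eg:product}
Every system has a dilation. Let $G$ act on the C*-algebra $\prod_GA$ of bounded tuples by $\beta_g(x)_k=x_{k+g}$. Put $\iota(a)_k=\alpha_k(a)$ for $k\in P$, and $\iota(a)_k=0$ otherwise. Both sides of \eqref{eq:mult} have $k$th entry $\alpha_{k-g}(a)\alpha_{k-h}(b)$ if $k\ge g\vee h$, and $0$ if not. So the $\iota_g(A)$ generate a dilation, called the \textbf{product dilation}.
\end{eg}

\section{A von Neumann Inequality}\label{sec:vN}

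Fix a Nica-covariant pair $(\pi,T)$ on $H$. For one contraction $T_1$, the sum $\sum_{k<n}T_1^k(1-T_1T_1^\ast)T_1^{\ast k}+T_1^nT_1^{\ast n}$ telescopes to $1$. The next lemma is the same identity for a finite sublattice in place of $\{0,\dots,n\}$.

\begin{lem}\label{lem:defect}
Let $L\subseteq G$ be a finite sublattice. There are positive operators $\Delta_g$, for $g\in L$, which commute with $\pi(A)$ and satisfy
\begin{equation}\label{eq:partition}
\sum_{g\in L,\ g\ge s}T_{g-s}\Delta_gT_{g-s}^\ast=1\qquad\text{for every }s\in L.
\end{equation}
\end{lem}

\begin{proof}
Let $U_g$ be the set of minimal elements of $\{h\in L\mid h>g\}$. If $c,c'\in U_g$ are distinct, then $c\wedge c'\in L$ and $g\le c\wedge c'<c$, so $c\wedge c'=g$. Thus $(c-g)\wedge(c'-g)=0$, and $T_{c-g}$ commutes with both $T_{c'-g}$ and $T_{c'-g}^\ast$. Therefore
\[
\Delta_g:=\prod_{c\in U_g}(1-T_{c-g}T_{c-g}^\ast)
\]
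is a product of commuting positive operators, and so is positive. (The empty product is $1$.) It commutes with $\pi(A)$, because $\pi(a)T_pT_p^\ast=T_p\pi(\alpha_p(a))T_p^\ast=T_pT_p^\ast\pi(a)$.

For $U\subseteq U_g$, let $g_U\in L$ be the join of $U\cup\{g\}$. The elements $c-g$, for $c\in U$, have pairwise meet $0$, so by distributivity their sum equals their join $g_U-g$. Expanding the product gives, for $s\le g$,
\begin{equation}\label{eq:expand}
T_{g-s}\Delta_gT_{g-s}^\ast=\sum_{U\subseteq U_g}(-1)^{|U|}\,T_{g_U-s}T_{g_U-s}^\ast .
\end{equation}

Now fix $s\in L$ and put $L_s=\{g\in L\mid g\ge s\}$. For $g\in L_s$, let $1_{\ge g}$ be the indicator function of $\{h\in L_s\mid h\ge g\}$. These functions are triangular with respect to the order, so they form a basis of $\C^{L_s}$. Define a linear map $\mu:\C^{L_s}\to B(H)$ by $\mu(1_{\ge g})=T_{g-s}T_{g-s}^\ast$. Any element of $L$ strictly above $g$ dominates an element of $U_g$, so
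\[
1_{\{g\}}=1_{\ge g}\prod_{c\in U_g}(1-1_{\ge c})=\sum_{U\subseteq U_g}(-1)^{|U|}\,1_{\ge g_U}.
\]
By \eqref{eq:expand}, $\mu(1_{\{g\}})=T_{g-s}\Delta_gT_{g-s}^\ast$. Summing over $g\in L_s$ gives $\mu(1_{\ge s})=1$.
\end{proof}

Write an element of $M_n(\mathcal A_0)$ as $x=\sum_pv_pa_p$ with $a_p\in M_n(A)$, and set $a_g=0$ for $g\notin P$. For finite $Q\subseteq P$, define the matrix
\[
x_Q:=\big[\alpha_q(a_{r-q})\big]_{r,q\in Q}\in M_Q(M_n(A)),
\]
where $\alpha_q$ is applied entrywise. These are the finite sections of $x$ in the Fock representation.

\begin{prop}\label{prop:vN}
For $x\in M_n(\mathcal A_0)$, we have $\|(\pi\times T)^{(n)}(x)\|\le\sup_Q\|x_Q\|$. Hence $\|x\|\le\sup_Q\|x_Q\|$.
\end{prop}

\begin{proof}
Replacing $A$ by $M_n(A)$ and $(\pi,T)$ by its $n$-fold amplification, we may assume $n=1$. Define a linear map $\lambda:\mathcal A_0\to B(H\otimes\ell^2(P))$ by
\[
\lambda(v_pa)(\xi\otimes\delta_q)=\pi(\alpha_q(a))\xi\otimes\delta_{p+q}.
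\]
The compression of $\lambda(x)$ to $H\otimes\ell^2(Q)$ is $\pi$ applied entrywise to $x_Q$. So $\|\lambda(x)\|\le\sup_Q\|x_Q\|$.

Let $S\subseteq G$ be finite and nonempty, let $L$ be the sublattice it generates, and take $\Delta_g$ from Lemma \ref{lem:defect}. For $g\in L$, define $W_g:H\to H\otimes\ell^2(P)$ by
\[
W_g\xi=|S|^{-1/2}\sum_{s\in S,\ s\le g}\Delta_g^{1/2}T_{g-s}^\ast\xi\otimes\delta_{g-s}.
\]
By \eqref{eq:partition}, $\sum_gW_g^\ast W_g=1$, so the map $X\mapsto\sum_gW_g^\ast XW_g$ is contractive. Since $\Delta_g$ commutes with $\pi(A)$, and $\pi(\alpha_q(a))T_q^\ast=T_q^\ast\pi(a)$, we have
\[
\lambda(v_pa)W_g\xi=|S|^{-1/2}\sum_{s\in S,\ s\le g}\Delta_g^{1/2}T_{g-s}^\ast\pi(a)\xi\otimes\delta_{g-(s-p)}.
\]
The operator $W_g^\ast$ kills the term indexed by $s$ unless $s-p\in S$. Using \eqref{eq:partition} again,
\begin{align*}
\sum_{g\in L}W_g^\ast\lambda(v_pa)W_g
&=\frac1{|S|}\sum_{s\in S\cap(S+p)}\ \sum_{g\in L,\ g\ge s}T_p\,T_{g-s}\Delta_gT_{g-s}^\ast\,\pi(a)\\
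&=\frac{|S\cap(S+p)|}{|S|}\,T_p\pi(a).
\end{align*}
It follows that
\[
\Big\|\sum_p\frac{|S\cap(S+p)|}{|S|}\,T_p\pi(a_p)\Big\|\le\|\lambda(x)\|.
\]
The sum is finite, and letting $S$ run through a F{\o}lner net finishes the proof.
\end{proof}

\section{Main Results}\label{sec:main}

In this section $(B,\beta,G)$ is an arbitrary dilation of $(A,\alpha,P)$, and $C:=B\rtimes G$. Note that $\iota_g(a)=u_g\iota(a)u_g^\ast$. We begin with the projection that defines the corner.

\begin{lem}\label{lem:projections}
For each $g\in G$ there is a central projection $z_g\in M(B)$ with
\begin{equation}\label{eq:z}
z_g\,\iota_h(a)=\iota_{g\vee h}(\alpha_{g\vee h-h}(a))\qquad(h\in G,\ a\in A).
\end{equation}
Moreover $z_gz_h=z_{g\vee h}$ and $z_hu_g=u_gz_{h-g}$. For a unital system, $z_g=\iota_g(1_A)$.
\end{lem}

\begin{proof}
By \eqref{eq:mult}, the closed span $N$ of the $\iota_k(A)$ with $k\ge g$ is an ideal. It contains the right side of \eqref{eq:z}. Again by \eqref{eq:mult}, this element and $\iota_h(a)$ have the same product with every $\iota_k(b)$ for $k\ge g$, so their difference lies in $N^\perp$. Thus $B=N\oplus N^\perp$, and we let $z_g$ be the projection onto $N$. The remaining claims hold because \eqref{eq:z} determines $z_g$.
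\end{proof}

Set $p_A:=z_0$ and $D:=p_ACp_A$.

\begin{prop}\label{prop:cover}
The formula $\varphi(v_pa)=u_p\iota(a)$ defines a completely isometric homomorphism $\varphi:A\nctimes_\alpha P\to D$. Its range generates $D$, and $D$ is a full corner of $C$.
\end{prop}

\begin{proof}
For $p\in P$, put $V_p=u_pp_A$. Since $p_Au_pp_A=u_pz_{-p}z_0=V_p$, this is a unital contractive representation of $P$ in $p_AM(C)p_A$. By \eqref{eq:z}, $\iota(a)V_p=V_p\iota(\alpha_p(a))$. If $p\wedge q=0$, then $(p-q)\vee0=p$, so
\[
V_p^\ast V_q=u_{q-p}z_{p-q}z_0=u_{q-p}z_p=V_qV_p^\ast.
\]
Hence $(\iota,V)$ is a Nica-covariant pair, and $\varphi=\iota\times V$ is completely contractive.

Let $x=\sum_pv_pa_p\in M_n(\mathcal A_0)$, and let $Q\subseteq P$ be finite. In the regular representation, compressing $\varphi^{(n)}(x)$ to the coordinates in $Q$ gives the matrix $[\beta_q\iota(a_{r-q})]_{r,q\in Q}$. By \eqref{eq:z}, multiplying its entries by $p_A$ gives $\iota$ applied entrywise to $x_Q$. So $\|x_Q\|\le\|\varphi^{(n)}(x)\|$, and $\varphi$ is completely isometric by Proposition \ref{prop:vN}.

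The algebra $C$ is densely spanned by the elements $u_g\iota(ab^\ast)u_h^\ast$, for $g,h\in G$ and $a,b\in A$. Each equals $(u_g\iota(a))\,p_A\,(u_h\iota(b))^\ast$, so the corner is full. With $r=(-g)\vee(-h)\vee0$, both $g+r$ and $h+r$ are in $P$, and
\begin{align*}
p_Au_g\iota(ab^\ast)u_h^\ast p_A
&=u_g\,z_{-g}z_{-h}\,\iota(ab^\ast)\,u_h^\ast
=u_g\,\iota_r(\alpha_r(ab^\ast))\,u_h^\ast\\
&=\varphi(v_{g+r}\alpha_r(a))\,\varphi(v_{h+r}\alpha_r(b))^\ast.
\end{align*}
So the range of $\varphi$ generates $D$.
\end{proof}

Next we write down the ideal $I$.

\begin{defn}\label{def:I}
For finite $F\subseteq G$, let $K_F=\bigcap_{f\in F,\,f\not\le0}\ker\alpha_{f\vee0}$, the empty intersection being $A$. Thus for $g\in G$,
\[
K_{F-g}=\{k\in A\mid\alpha_{f\vee g-g}(k)=0\text{ for all }f\in F\text{ with }f\not\le g\}.
\]
Define
\[
I_F:=\{b\in B\mid b\,\iota_g(K_{F-g})=\{0\}\text{ for all }g\in G\},
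\qquad
I:=\overline{\bigcup_{F\subseteq G\text{ finite}}I_F}.
\]
\end{defn}

\begin{lem}\label{lem:ideal}
The set $I$ is a $\beta$-invariant $A$-boundary ideal of $B$, and it contains every other such ideal.
\end{lem}

\begin{proof}
\emph{$I$ is an invariant ideal.} If $h\ge g$, then $f\not\le h$ implies $f\not\le g$, and $f\vee h\ge f\vee g$. Therefore
\begin{equation}\label{eq:K}
\alpha_{h-g}(K_{F-g})\subseteq K_{F-h}\qquad(h\ge g).
\end{equation}
By \eqref{eq:mult} and \eqref{eq:K}, the closed span of the spaces $\iota_g(K_{F-g})$ is an ideal, and $I_F$ is its annihilator. The ideals $I_F$ increase with $F$, and $\beta_g(I_F)=I_{F-g}$. So $I$ is an invariant ideal.

\emph{$I$ is an $A$-boundary ideal.} Fix $F$, and let $a\in A$ be nonzero. Among the $g\in P$ with $\alpha_g(a)\ne0$, choose one that dominates as many elements of $F$ as possible. If $f\in F$ and $f\not\le g$, then $f\vee g$ dominates more of them, so $\alpha_{f\vee g}(a)=0$. Thus $\alpha_g(a^\ast)\in K_{F-g}$, while
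\[
\iota(a)\,\iota_g(\alpha_g(a^\ast))=\iota_g(\alpha_g(aa^\ast))\ne0.
\]
So $\iota(a)\notin I_F$. Hence each map $A\to B/I_F$ is isometric, and $\|\iota(a)+I\|=\inf_F\|\iota(a)+I_F\|=\|a\|$.

\emph{$I$ is the largest one.} Let $R$ be an invariant $A$-boundary ideal, so that $R\cap\iota_g(A)=\{0\}$ for all $g$. Let $B_F$ be the C*-algebra generated by the $\iota_f(A)$ with $f\in F$. For $f\in F$ and $k\in K_{F-g}$, equation \eqref{eq:mult} reads
\[
\iota_f(a)\,\iota_g(k)=
\begin{cases}
\iota_g(\alpha_{g-f}(a)k)&f\le g,\\
0&f\not\le g.
\end{cases}
\]
So $B_F\,\iota_g(K_{F-g})\subseteq\iota_g(K_{F-g})$. If $b\in R\cap B_F$, it follows that $b\,\iota_g(K_{F-g})\subseteq R\cap\iota_g(A)=\{0\}$ for every $g$, that is, $b\in I_F$. The $B_F$ are directed with dense union, so $R=\overline{\bigcup_F(R\cap B_F)}\subseteq I$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(G,P)$ be a lattice ordered abelian group, let $(A,\alpha,P)$ be a C*-dynamical system, unital or not, and let $(B,\beta,G)$ be any minimal Nica-covariant automorphic dilation of it. Then the ideal $I$ of Definition \ref{def:I} is the unique maximal $\beta$-invariant $A$-boundary ideal in $B$, and $p_A(I\rtimes G)p_A$ is the Shilov ideal for $\varphi(A\nctimes_\alpha P)$ in $p_A(B\rtimes G)p_A$. Moreover,
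\[
C_e^\ast(A\nctimes_\alpha P)\cong\bar p_A\big((B/I)\rtimes G\big)\bar p_A,
\]
and this corner is full. Here $\bar p_A$ is the image of $p_A$ in $M(B/I)$, which is $\iota(1_A)+I$ for a unital system.
\end{thm}

\begin{proof}
The first claim is Lemma \ref{lem:ideal}. Let $J\triangleleft D$ be the Shilov ideal, and let $\rho:C\to(B/I)\rtimes G$ be the natural map. Since $B/I$ is a dilation, Proposition \ref{prop:cover} applies to it. It shows that $\rho\varphi$ is completely isometric and that $\rho(D)=\bar p_A((B/I)\rtimes G)\bar p_A$ is a full corner. In particular, $D\cap\ker\rho=p_A(I\rtimes G)p_A$ is a boundary ideal, and so lies in $J$. It remains to prove that $\rho(J)=\{0\}$.

The ideal $R:=B\cap\overline{CJC}$ of $B$ is invariant, because $\beta$ is implemented by multipliers of $C$. Since $p_A\overline{CJC}p_A=J$ and $\iota(A)\subseteq\varphi(A\nctimes_\alpha P)$, we have $R\cap\iota(A)\subseteq J\cap\iota(A)=\{0\}$. By Lemma \ref{lem:ideal}, $J\cap B\subseteq R\subseteq I$.

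Each gauge automorphism maps $\varphi(A\nctimes_\alpha P)$ onto itself, so it preserves $D$ and the largest boundary ideal $J$. For $y\in J$, we therefore have $E(y^\ast y)\in J\cap B\subseteq I$, and
\[
E(\rho(y)^\ast\rho(y))=\rho(E(y^\ast y))=0.
\]
The expectation on $(B/I)\rtimes G$ is faithful, so $\rho(y)=0$.
\end{proof}

\begin{cor}\label{cor:product}
For every C*-dynamical system $(A,\alpha,P)$, the C*-envelope of $A\nctimes_\alpha P$ is a full corner of the crossed product of a minimal Nica-covariant automorphic dilation. One such dilation is $B/I$, where $B$ is the product dilation and
\[
I=\overline{\bigcup_{F\subseteq G\text{ finite}}\big\{b\in B\mid b_g\in K_{F-g}^\perp\text{ for all }g\in G\big\}}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to Example \ref{eg:product}. For $k\in K_{F-g}$, the $h$th entry of $b\,\iota_g(k)$ is $b_h\alpha_{h-g}(k)$ if $h\ge g$, and $0$ otherwise. Taking $h=g$ for one direction and using \eqref{eq:K} for the other, we see that $b\in I_F$ if and only if $b_gK_{F-g}=\{0\}$ for all $g$.
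\end{proof}

\end{document}
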